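\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\not$\kern1.4\wd0\hss}%
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Nind{}}\nolimits}

\DeclareMathOperator{\tp}{tp}
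\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\mcl}{mcl}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rest}{{\restriction}}

\title{On local character, stability and rank in lovely pairs of cats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that a simple Hausdorff cat and its theory of lovely pairs
  have the same local character at each fixed distance, and are stable
  in the same cardinals.
  In particular $\omega$-stability passes to lovely pairs, which
  answers a question of Ben Yaacov.
  We also bound the $\SU$-ranks of the pair in terms of those of the
  original theory.
  The bounds are optimal for first order and ultrametric theories, and
  for metric theories of finite ranks.
\end{abstract}

\maketitle

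\section*{Introduction}

Beautiful pairs of models of a stable theory were introduced by Poizat
\cite{Poi83}, and were generalised to simple theories, under the name
of lovely pairs, by Ben Yaacov, Pillay and Vassiliev \cite{BPV03}.
They need not be the saturated models of a first order theory, but they
are always those of a compact abstract theory, or cat.
In fact, Ben Yaacov \cite{Ben04} associates to every thick simple cat
$T$ a simple cat $T^\fP$ of lovely pairs, which is Hausdorff, or
stable, whenever $T$ is.

Hausdorff cats, among which are the theories of continuous logic, carry
a definable metric, and the finer dividing lines have to take it into
account \cite{Ben05}.
Thus $T$ is $\lambda$-stable if its type spaces over sets of size
$\lambda$ have metric density at most $\lambda$.
It is supersimple if for every element $a$, set $B$ and $\eps>0$, some
element within distance $\eps$ of $a$ is independent from $B$ over a
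finite subset.
The main theorem of \cite{Ben06} is that supersimplicity in this sense,
and therefore superstability, passes from $T$ to $T^\fP$.

\medskip\noindent
We strengthen this theorem in three directions.

The first concerns the distance.
To obtain supersimplicity of $T^\fP$ at distance $\eps$, the proof in
\cite{Ben06} uses that of $T$ at a second distance $\delta$, over which
there is no control.
We show that no second distance is needed.
Let $\kappa_\eps(T)$ be the least regular cardinal which can play the
role of $\aleph_0$ in the definition of supersimplicity, for one given
$\eps$.
Then for every simple $T$ and every $\eps\geq0$
(Theorem~\ref{thm:kappa}):
\[
  \kappa_\eps(T^\fP)=\kappa_\eps(T).
\]
The theorem of \cite{Ben06} is the case where the right hand side is
$\aleph_0$ for all $\eps>0$.
Our proof does not use independence over virtual tuples, the main tool
of that paper.

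The second concerns stability.
It is asked at the end of \cite{Ben06} whether $T^\fP$ is
$\omega$-stable when $T$ is.
For first order theories without the finite cover property,
$\lambda$-stability passes to pairs for $\lambda\geq|T|$; see Casanovas
and Ziegler \cite{CZ01}.
In the metric setting there is a new difficulty, since types whose
canonical bases are close may be far apart.
Ben Yaacov, Berenstein and Henson \cite{BBH14} show that this occurs in
$L^p$ lattices, and that it prevents $\aleph_0$-categoricity from
passing to pairs.
Nevertheless the answer is positive: $T$ and $T^\fP$ are stable in
exactly the same cardinals, whatever the size of the language
(Theorem~\ref{thm:spectrum}).

The third concerns ranks, whose comparison is the motivation given in
\cite{Ben06} for the supersimplicity theorem.
For first order $T$ of rank one, the rank of the pair is $1$, $2$ or
$\omega$, by Buechler \cite{Bue91} and Vassiliev \cite{Vas03}; see also
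Conant \cite[Theorem~2.11]{Con19} for other expansions of rank one
structures.
Let $\SU_\eps$ be the foundation rank of dividing at distance $\eps$,
and $\rho(T)$ the least ordinal above all the ranks of finite tuples at
positive distances.
For every supersimple $T$ we prove (Theorem~\ref{thm:rank}):
\[
  \SU^\fP_\eps(a/A)\leq\rho(T)\cdot\SU_\eta(a/A)
  \qquad (0<\eta<\eps).
\]
For first order theories, and more generally for ultrametric ones, we
prove (Theorem~\ref{thm:young}):
\[
  \SU^\fP_\eps(a/A)\leq\omega\otimes\SU_\eps(a/A),
\]
where $\otimes$ is the natural product of ordinals.
The second bound is attained for every ordinal value of the rank, and
the first is attained when $\rho(T)=\omega$
(Proposition~\ref{prp:sharp}).
We have not determined the optimal bound for a general metric when
infinite ranks occur.
This is left as Question~\ref{qst:rank}.

\medskip\noindent
The usual calculus of independence holds in simple Hausdorff cats
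\cite{Ben03a,Ben03b}, and we use it freely.
Lowercase letters denote tuples, possibly infinite, and sets are
enumerated when convenient.
For tuples, $d(a,b)\leq\eps$ means that the inequality holds in each
coordinate.

\section{Approximate independence}

\begin{conv}
  Throughout, $T$ is a complete simple Hausdorff cat, and $d$ is a
  definable metric on its home sort.
  As in \cite{Ben06} we write as if there were one sort; the proofs
  apply to several metric sorts without change.
  A first order theory is given the discrete metric.
\end{conv}

\begin{dfn}
  For $\eps\geq0$, write $a\ind^\eps_C B$ if there is $a'$ such that
  $d(a,a')\leq\eps$ and $a'\ind_C B$.
  Such an $a'$ is called a \emph{witness}.
\end{dfn}

Equivalently, the partial type $\tp(a^\eps/BC)$, which says that $x$ is
within $\eps$ of a realisation of $\tp(a/BC)$, does not divide over
$C$.
By compactness, if $a\nind^\eps_C B$ then $a\nind^\eps_C B_0$ for some
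finite $B_0\subseteq B$.
The relation $a\ind^\eps_C B$ is preserved when we increase $\eps$,
shrink $B$, or move part of $B$ into the base.

\begin{dfn}
  \begin{enumerate}
  \item $\kappa_\eps(T)$ is the least infinite regular cardinal
    $\kappa$ such that for every singleton $a$ and set $B$ there is
    $B_0\subseteq B$ with $|B_0|<\kappa$ and $a\ind^\eps_{B_0}B$.
  \item $T$ is \emph{supersimple} if $\kappa_\eps(T)=\aleph_0$ for all
    $\eps>0$.
  \item $\SU_\eps$ is the least rank, with values in the ordinals and
    $\infty$, such that $\SU_\eps(a/C)\geq\alpha+1$ whenever there is
    $D\supseteq C$ with $a\nind^\eps_C D$ and
    $\SU_\eps(a/D)\geq\alpha$.
  \end{enumerate}
\end{dfn}

Thus $\SU_0$ is the usual $\SU$-rank.
The rank $\SU(a^\eps/C)$ of \cite[Section~1]{Ben06} is based on a
slightly stronger relation, and the comparison of the two relations
made there gives
\[
  \SU(a^{2\eps}/C)\leq\SU_\eps(a/C)\leq\SU(a^\eps/C).
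\]
It is also shown there that $T$ is supersimple if and only if these
ranks are ordinals for all finite $a$ and all $\eps>0$.
In that case we let $\rho(T)$ be the least ordinal strictly greater
than all of them.
For example, $\rho(T)=\omega$ for Hilbert spaces.
Indeed, for a vector $a$ and $C\subseteq D$, if $a\nind^\eps_C D$ then
the projections of $a$ on the spans of $C$ and $D$ are more than $\eps$
apart, and similarly for some coordinate if $a$ is a finite tuple.

\begin{lem}
  \label{lem:SU}
  Let $C\subseteq D$.
  \begin{enumerate}
  \item $\SU_\eps(a/D)\leq\SU_\eps(a/C)$.
    If the two are the same ordinal then $a\ind^\eps_C D$.
  \item If $d(a,a')\leq\theta$ then
    $\SU_{\eps+\theta}(a/C)\leq\SU_\eps(a'/C)$.
  \item If $a\ind_C D$ then $\SU_\eps(a/C)=\SU_\eps(a/D)$.
  \item If $a\ind^\theta_C D$ then
    $\SU_{\eps+2\theta}(a/C)\leq\SU_\eps(a/D)$.
  \end{enumerate}
\end{lem}
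\begin{proof}
  The first item follows from the definition.
  The second holds because any witness for $a'$ at distance $\eps$ is
  one for $a$ at distance $\eps+\theta$.

  For (iii) we show by induction that $\SU_\eps(a/C)\geq\alpha$ implies
  $\SU_\eps(a/D)\geq\alpha$.
  For the successor step, let $E\supseteq C$ satisfy $a\nind^\eps_C E$
  and $\SU_\eps(a/E)\geq\alpha$.
  We may assume $E\ind_{aC}D$, so that $aE\ind_C D$.
  Then $a\ind_E D$, and $\SU_\eps(a/DE)\geq\alpha$ by induction.
  Since $E\ind_C D$, a witness for $a\ind^\eps_D E$ would be one for
  $a\ind^\eps_C E$.
  Hence $a\nind^\eps_D E$ and $\SU_\eps(a/D)\geq\alpha+1$.

  For (iv), take a witness $a'$ and apply (ii), (iii) and (ii):
  \[
    \SU_{\eps+2\theta}(a/C)\leq\SU_{\eps+\theta}(a'/C)
    =\SU_{\eps+\theta}(a'/D)\leq\SU_\eps(a/D). \qedhere
  \]
\end{proof}

The following is the main result of \cite[Section~1]{Ben06}, with the
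definitions unwound.
It will only be used for Theorem~\ref{thm:rank}.

\begin{fct}
  \label{fct:virtual}
  Let $T$ be supersimple, $a$ a finite tuple, $b$ any tuple and
  $\theta>0$.
  There are a finite sub-tuple $g$ of $b$ and $\delta>0$ with the
  following property.
  If $(b_i\colon i<\omega)$ is an indiscernible sequence in $\tp(b)$
  whose corresponding sub-tuples satisfy $d(g_i,g_j)\leq2\delta$, then
  there are $a_i$ such that $a_ib_i\equiv ab$ and
  $d(a_i,a_j)\leq\theta$ for all $i,j$.
\end{fct}

\begin{cor}
  \label{cor:virtual}
  In this situation, if $X\subseteq b$ contains a tuple $g'$ with
  $d(g,g')\leq\delta$, then $a\ind^\theta_X b$.
\end{cor}
\begin{proof}
  Let $(b_i)$ be $X$-indiscernible, with $b_0=b$.
  Each $g_i$ is within $\delta$ of $g'$, so the fact yields $(a_i)$.
  Then $a_0$ realises the copy of $\tp(a^\theta/b)$ over $b_i$ for
  every $i$.
  Thus $\tp(a^\theta/b)$ does not divide over $X$.
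\end{proof}

We also need three standard properties of indiscernible sequences.

\begin{fct}
  \label{fct:ind}
  \begin{enumerate}
  \item If an infinite sequence is indiscernible over $A$, then every
    tuple $c$ has a conjugate $c'$ over $A$ such that the sequence is
    indiscernible over $Ac'$.
  \item An infinite Morley sequence over $A$ which is indiscernible
    over $AE$ is independent from $E$ over $A$.
  \item Let $(c_i\colon i\in I_0+I_1)$ be indiscernible, with $I_0$ and
    $I_1$ infinite.
    Then $c_{I_1}$ is a Morley sequence over $c_{I_0}$, and $c_{I_0}$,
    read backwards, is a Morley sequence over $c_{I_1}$.
  \end{enumerate}
\end{fct}

The first is obtained by extracting an indiscernible sequence from a
long one, and the second is Kim's lemma together with symmetry.
For the third, if $j\in I_1$ then every finite part of $c_{<j}$ is
conjugate over $c_j$ to a part of $c_{I_0}$.
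Hence $c_j$ has the same local dividing ranks over $c_{<j}$ as over
$c_{I_0}$.
The other half is symmetric.

\section{Lovely pairs}

\begin{conv}
  We fix a universal domain $(M,P)$ for $T^\fP$.
  It is a lovely pair; in particular $P$ realises every type of $T$
  over a small subset of $P$.
  Here \emph{small} always refers to the saturation of $(M,P)$.
  Computations in $T$ take place in a much larger universal domain
  $U\supseteq M$, so that $P$ can serve as a set of parameters.
  Notions computed in $T^\fP$ carry the superscript $\fP$.
\end{conv}

The cat $T^\fP$ is simple and Hausdorff, and $d$ is a definable metric
for it, so the previous section applies to it as well.
For $c\in M$, the \emph{Morley class} $\mcl(c)$ is the set of types, in
$T$, of Morley sequences $(c_i\colon i<\omega)$ in $\tp(c/P)$.
The first two items below come from \cite{Ben04}, and the third is the
lemma of \cite[Section~2]{Ben06}.

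\begin{fct}
  \label{fct:mcl}
  \begin{enumerate}
  \item The class $\mcl(c)$ depends only on $\tp^\fP(c)$, and each of
    its members determines $\tp^\fP(c)$.
    Every indiscernible sequence realises a Morley class.
  \item Morley classes are compatible with passing to sub-tuples.
    If $(c_i)\vDash\mcl(c)$ and $b\in M$, there are $b_i$ such that
    $(b_ic_i)\vDash\mcl(bc)$.
  \item If $(a_ib_ic_i\colon i<\omega)\vDash\mcl(abc)$ and
    $\eps\geq0$, then
    \[
      a\ind^{\fP,\eps}_c b
      \quad\Longleftrightarrow\quad
      a_{<\omega}\ind^\eps_{c_{<\omega}}b_{<\omega}.
    \]
  \end{enumerate}
\end{fct}

A tuple in $P$ has a constant Morley sequence.
So for tuples in $P$, the relations $\ind^{\fP,\eps}$ and $\ind^\eps$
agree.

In view of the third item, we have to find witnesses for all the terms
of an indiscernible sequence over a single small base.
We shall choose them one at a time, enlarging the base only when forced
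to.
An element placed after the end of the sequence sees every enlargement,
and this limits their number.

\begin{thm}
  \label{thm:kappa}
  For every $\eps\geq0$ we have $\kappa_\eps(T^\fP)=\kappa_\eps(T)$.
\end{thm}
\begin{proof}
  Considering tuples in $P$ gives
  $\kappa_\eps(T)\leq\kappa_\eps(T^\fP)$.
  Let $\kappa=\kappa_\eps(T)$, and suppose that a singleton $a$ and a
  set $B$ in $M$ satisfy $a\nind^{\fP,\eps}_{B_0}B$ for all
  $B_0\subseteq B$ of size less than $\kappa$.
  By finite character and the regularity of $\kappa$, there is an
  increasing chain $(B^\alpha\colon\alpha<\kappa)$ of such subsets with
  $a\nind^{\fP,\eps}_{B^\alpha}B^{\alpha+1}$.
  Replacing $B$ with the union of the chain, we have
  \begin{equation}
    \label{eq:chain}
    B=\bigcup_{\alpha<\kappa}B^\alpha,
    \qquad
    a\nind^{\fP,\eps}_{B^\alpha}B\quad\text{for all }\alpha<\kappa.
  \end{equation}

  Take $(a_iB_i\colon i\in\N)\vDash\mcl(aB)$ and extend it to an
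  indiscernible sequence indexed by $\Z\cup\{\infty\}$.
  Let $B_i^\alpha\subseteq B_i$ correspond to $B^\alpha$.
  In this proof, expressions such as $B_{<k}$ include the negative
  indices.
  We construct elements $a'_k$ for $k\in\N$, with
  $d(a_k,a'_k)\leq\eps$, and ordinals
  $0=\alpha_0\leq\alpha_1\leq\cdots<\kappa$.
  Writing $E_k=\{a'_j\colon 0\leq j<k\}$, we require:
  \begin{itemize}
  \item[(a)] $(a_iB_i\colon k\leq i\leq\infty)$ is indiscernible over
    $E_kB_{<k}$;
  \item[(b)] $E_k\ind_{B^{\alpha_k}_{<k}}B_{<k}$.
  \end{itemize}

  Both hold for $k=0$.
  Assume that they hold for $k$.
  By (a) and Fact~\ref{fct:ind}(ii),(iii) we have
  $B_k\ind_{B_{<k}}E_k$, so (b) improves to
  \begin{equation}
    \label{eq:improved}
    E_k\ind_{B^{\alpha_k}_{<k}}B_{\leq k}.
  \end{equation}
  Let $\alpha_{k+1}$ be the \emph{least} $\alpha\geq\alpha_k$ such that
  \begin{equation}
    \label{eq:greedy}
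    a_k\ind^\eps_{E_kB^\alpha_{\leq k}}B_{\leq k}.
  \end{equation}
  There is such an $\alpha<\kappa$, since $\kappa=\kappa_\eps(T)$ is
  regular.
  Let $a'_k$ be a witness.
  Then (b) for $k+1$ follows from \eqref{eq:improved} by transitivity.
  The sequence $(a_iB_i\colon i>k)$ is indiscernible over
  $E_kB_{\leq k}a_k$.
  By Fact~\ref{fct:ind}(i) we may replace $a'_k$ with a conjugate over
  this set so that (a) holds for $k+1$ as well.
  This completes the construction.
  Let $E=\bigcup_k E_k$.

  We claim that $\alpha=\sup_k\alpha_k$ is less than $\kappa$.
  This is clear if $\kappa$ is uncountable, so assume
  $\kappa=\aleph_0$.
  There is then a finite $G\subseteq EB_\Z B_\infty$ such that
  $a_\infty\ind^\eps_G EB_\Z B_\infty$.
  Choose $l,m\in\N$ with $G\subseteq E_lB^m_{<l}B^m_\infty$.
  For every $k\geq l$, monotonicity gives
  \[
    a_\infty\ind^\eps_{E_kB^m_{<k}B^m_\infty}B_{<k}B_\infty.
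  \]
  By (a), $a_\infty B_\infty\equiv_{E_kB_{<k}}a_kB_k$, so
  \eqref{eq:greedy} holds with $m$ in place of $\alpha$.
  Minimality gives $\alpha_{k+1}\leq\max(\alpha_k,m)$ for all
  $k\geq l$, and the claim follows.

  By (b), $E_k\ind_{B^\alpha_{<k}}B_{<k}$ for all $k$, and therefore
  $E\ind_{B^\alpha_\Z}B_\Z$ by finite character.
  It remains to discard the negative indices.
  The sequence $(B^\alpha_{-1},B^\alpha_{-2},\ldots)$ is a Morley
  sequence over $B^\alpha_\N$, and is indiscernible over $B_\N$.
  Hence $B_\N\ind_{B^\alpha_\N}B^\alpha_\Z$, and by transitivity
  $B_\N\ind_{B^\alpha_\N}E$.
  Thus $(a'_k\colon k\in\N)$ witnesses
  $a_\N\ind^\eps_{B^\alpha_\N}B_\N$.
  By Fact~\ref{fct:mcl}(iii) we get $a\ind^{\fP,\eps}_{B^\alpha}B$,
  contradicting \eqref{eq:chain}.
\end{proof}

\section{Stability}

For a finite tuple of variables $x$, the distance between two types in
$\tS_x(A)$ is the least distance between realisations.
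For an infinite cardinal $\lambda$, the cat $T$ is
\emph{$\lambda$-stable} if each such space with $|A|\leq\lambda$ has a
metrically dense subset of size at most $\lambda$.
This implies that $T$ is stable \cite{Ben05}.

Assume for the moment that $T$ is stable, and call a type over $U$
\emph{global}.
We use the following standard facts.
An indiscernible sequence converges to a global type, whose Morley
sequences have the same type as the given sequence.
A Morley sequence of a global type $p$ converges to $p$.
A limit of types realised in a set $N$ is $N$-invariant.
Finally, if $p$ is $N$-invariant then $p\rest_N$ is stationary, and $p$
is its non-dividing extension.

For a global type $p$, let $p^\fP$ be the type of $T^\fP$ over
$\varnothing$ whose Morley class is realised by the Morley sequences of
$p$.
It extends $p\rest_\varnothing$.
The map $p\mapsto p^\fP$ commutes with restriction to sub-tuples of
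variables, and takes the same value on conjugate types.

\begin{thm}
  \label{thm:spectrum}
  For every infinite cardinal $\lambda$, $T$ is $\lambda$-stable if and
  only if $T^\fP$ is.
\end{thm}
\begin{proof}
  For $B\subseteq M$, the restriction map $\tS^\fP_x(B)\to\tS_x(B)$ is
  onto and does not increase distances.
  This proves right to left.

  Assume that $T$ is $\lambda$-stable, and fix a finite $x$ and a set
  $B\subseteq M$ with $|B|\leq\lambda$.
  Let $(B_i)\vDash\mcl(B)$, let $q(y)$ be its limit, and let
  $N_0=\bigcup_i B_i$.
  Then $q$ is $N_0$-invariant and $q^\fP=\tp^\fP(B)$.
  By Fact~\ref{fct:mcl}(ii), the members of $\tS^\fP_x(B)$ are exactly
  the types $p^\fP(x,B)$, where $p(x,y)$ is a global type extending
  $q(y)$.

  We define sets $N_n$ of size at most $\lambda$ by induction.
  Given $N_n$, choose $b_n\vDash q\rest_{N_n}$, and let
  $N_{n+1}\supseteq N_nb_n$ realise a metrically dense subset of
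  $\tS_x(N_nb_n)$.
  Let $N=\bigcup_n N_n$.

  \smallskip\noindent
  \emph{Claim.}
  Every global $p(x,y)\supseteq q(y)$ is conjugate over $N_0$ to an
  $N$-invariant type.

  \smallskip
  Let $p$ be invariant over a set $C\supseteq N_0$.
  We construct an increasing chain of elementary maps
  $f_n\colon N_n\to U$, starting with the identity of $N_0$, together
  with tuples $a_n$.
  Given $f_n$ and $a_{<n}$, let $a_nb_n^*$ realise the restriction of
  $p$ to $C\cup f_n(N_n)\cup a_{<n}$.
  Since $q$ is $N_0$-invariant, $f_n$ extends to an elementary map $f'$
  sending $b_n$ to $b_n^*$.
  The pull-back by $f'$ of $\tp(a_n/f'(N_nb_n))$ is within $2^{-n}$ of
  the type of some $c_n\in N_{n+1}$.
  We may therefore extend $f'$ to $f_{n+1}$ in such a way that
  $d(f_{n+1}(c_n),a_n)\leq2^{-n}$.

  Let $f$ be an automorphism of $U$ extending all the $f_n$.
  The sequence $(a_nb_n^*)$ is a Morley sequence of $p$ over $C$, so it
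  converges to $p$.
  As $d(f(c_n),a_n)\to0$, the sequence $(f(c_n)f(b_n))$ also converges
  to $p$.
  Thus $p$ is $f(N)$-invariant, and $f^{-1}(p)$ is $N$-invariant.
  This proves the claim.

  \smallskip
  Let $b\vDash q\rest_N$.
  Let $X\subseteq\tS_x(Nb)$ consist of the types $p\rest_N(x,b)$, where
  $p\supseteq q$ is global and $N$-invariant.
  By stationarity such a type determines $p$, so we may define
  \[
    \Theta\colon X\to\tS^\fP_x(B),
    \qquad
    p\rest_N(x,b)\mapsto p^\fP(x,B).
  \]
  By the claim, $\Theta$ is onto.

  Suppose that $p_0\rest_N(x,b)$ and $p_1\rest_N(x,b)$ belong to $X$,
  and have realisations $e_0,e_1$ with $d(e_0,e_1)\leq r$.
  Let $s(x_0,x_1,y)$ be a global non-dividing extension of
  $\tp(e_0e_1b/N)$.
  By stationarity, $s$ restricts to $p_0(x_0,y)$ and $p_1(x_1,y)$.
  Hence $s^\fP$ contains $p_0^\fP(x_0,y)$, $p_1^\fP(x_1,y)$ and
  $d(x_0,x_1)\leq r$.
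  This shows that $\Theta$ does not increase distances.
  Since $|Nb|\leq\lambda$, the metric space $\tS_x(Nb)$ has density at
  most $\lambda$.
  So does its subspace $X$, and therefore so does $\tS^\fP_x(B)$.
\end{proof}

\begin{cor}
  The theory of lovely pairs of an $\omega$-stable Hausdorff cat is
  $\omega$-stable.
\end{cor}

\section{Ranks}

For $C\subseteq M$ write $P(C)=P\cap C$, and call $C$ \emph{free} if
$C\ind_{P(C)}P$.
By local character, a small set $D$ becomes free upon adding a small
subset of $P$.
Freeness is preserved by automorphisms of the pair, so given $a$ we can
find a small free $D'\supseteq D$ with $a\ind^\fP_D D'$.
By Lemma~\ref{lem:SU}(iii), $\SU^\fP_\eps(a/D')=\SU^\fP_\eps(a/D)$.
It therefore suffices to consider free extensions when computing
$\SU^\fP_\eps$.

\begin{lem}
  \label{lem:criterion}
  Let $C\subseteq D\subseteq M$ be small, and let $a\in M$ and $f\in P$
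  be finite tuples such that $a\ind^\eps_{Cf}DP$.
  Assume either that $f$ is empty, or that $D$ is free and
  $f\ind_{P(C)}P(D)$.
  Then $a\ind^{\fP,\eps}_C D$.
\end{lem}
\begin{proof}
  Let $a'\in U$ be a witness, and let $(a_ia'_iD_i\colon i<\omega)$ be
  a Morley sequence in $\tp(aa'D/P)$.
  Then $(a_iD_i)\vDash\mcl(aD)$ and $d(a_i,a'_i)\leq\eps$.
  From $a'_i\ind_{C_if}D_iP$ and independence over $P$ we obtain
  $a'_i\ind_{C_if}D_{<\omega}a'_{<i}$.
  Hence
  \[
    a'_{<\omega}\ind_{C_{<\omega}f}D_{<\omega}.
  \]
  If $f$ is empty, Fact~\ref{fct:mcl}(iii) concludes.
  Otherwise $D$ is free, so $D_{<\omega}\ind_{P(D)}P$.
  Together with $f\ind_{P(C)}P(D)$ this gives
  $f\ind_{P(C)}D_{<\omega}$, whence $f\ind_{C_{<\omega}}D_{<\omega}$.
  Thus $a'_{<\omega}\ind_{C_{<\omega}}D_{<\omega}$, and we conclude in
  the same way.
\end{proof}

\begin{thm}
  \label{thm:rank}
  Assume that $T$ is supersimple, and let $\rho=\rho(T)$.
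  For every finite tuple $a$ and small set $A$ in $M$, and all
  $0<\eta<\eps$:
  \[
    \SU^\fP_\eps(a/A)\leq\rho\cdot\SU_\eta(a/A).
  \]
\end{thm}
\begin{proof}
  Fix $a$ and $\eps$.
  For small $C\subseteq M$ define
  \[
    r(C)=\min\{\SU_\zeta(a/CP)\colon 0<\zeta<\eps\}.
  \]
  This ordinal does not increase when $C$ grows.
  We first prove, by induction on $\gamma=r(A)$, that for every small
  $A$:
  \begin{equation}
    \label{eq:block}
    \SU^\fP_\eps(a/A)<\rho\cdot(r(A)+1).
  \end{equation}
  We may assume that $A$ is free: pass to a free extension of the same
  rank, and use the induction hypothesis if $r$ drops.

  Choose $0<\zeta<\eps$ with $\SU_\zeta(a/AP)=\gamma$, and $\theta>0$
  such that $\zeta'=\zeta+2\theta<\eps$.
  Apply Corollary~\ref{cor:virtual} to an enumeration of $AP$.
  It yields a finite tuple $f\in P$ and $\delta>0$ such that
  $a\ind^\theta_{Af'}AP$ for every $f'\in P$ with $d(f,f')\leq\delta$.
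  For such $f'$, and for $D\supseteq A$ with $r(D)=\gamma$,
  Lemma~\ref{lem:SU}(i),(iv) gives
  \[
    \gamma\leq\SU_{\zeta'}(a/DP)\leq\SU_{\zeta'}(a/Af')
    \leq\SU_\zeta(a/AP)=\gamma.
  \]
  Equality holds throughout, so $a\ind^{\zeta'}_{Af'}DP$, and in
  particular
  \begin{equation}
    \label{eq:uniform}
    a\ind^\eps_{Af'}DP.
  \end{equation}

  We now show that every small free $C\supseteq A$ with $r(C)=\gamma$
  satisfies
  \begin{equation}
    \label{eq:inner}
    \SU^\fP_\eps(a/C)\leq\rho\cdot\gamma+\SU_\delta(f/P(C)).
  \end{equation}
  We use a second induction, on $\sigma=\SU_\delta(f/P(C))$.
  Let $D\supseteq C$ be small and free, with $a\nind^{\fP,\eps}_C D$.
  We need to show that $\SU^\fP_\eps(a/D)<\rho\cdot\gamma+\sigma$.
  If $r(D)<\gamma$, this follows from \eqref{eq:block} for $D$, so
  assume $r(D)=\gamma$.
  Suppose that $f\ind^\delta_{P(C)}P(D)$.
  Realising the type of a witness over $fP(D)$, we find a witness $f'$
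  in $P$.
  Then $a\ind^\eps_{Cf'}DP$ by \eqref{eq:uniform}, and
  Lemma~\ref{lem:criterion} gives $a\ind^{\fP,\eps}_C D$, a
  contradiction.
  Therefore $\SU_\delta(f/P(D))<\sigma$, and \eqref{eq:inner} for $D$
  gives what we need.
  This proves \eqref{eq:inner}.
  Since $\SU_\delta(f/P(A))<\rho$, the case $C=A$ proves
  \eqref{eq:block}.

  Finally, let $\beta=\SU_\eta(a/A)$, and let $D\supseteq A$ satisfy
  $a\nind^{\fP,\eps}_A D$.
  By Lemma~\ref{lem:criterion}, with $f$ empty, we have
  $a\nind^\eps_A DP$, and so $a\nind^\eta_A DP$.
  Thus $r(D)\leq\SU_\eta(a/DP)<\beta$, and
  $\SU^\fP_\eps(a/D)<\rho\cdot\beta$ by \eqref{eq:block}.
  It follows that $\SU^\fP_\eps(a/A)\leq\rho\cdot\beta$.
\end{proof}

\begin{cor}
  \label{cor:finite}
  If $T$ is supersimple then $\rho(T^\fP)\leq\rho(T)^2$.
  If all ranks of finite tuples at positive distances are finite in
  $T$, then $\SU^\fP_\eps(a/A)\leq\omega\cdot\SU_\eta(a/A)$ for
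  $0<\eta<\eps$.
\end{cor}

When $d(x,y)\leq\eps$ is an equivalence relation, a different argument
gives a better bound.
We use the following theorem of de Jongh and Parikh \cite{dJP77}; for
its use in bounding foundation ranks, compare Blass and Gurevich
\cite{BG08}.

\begin{fct}
  \label{fct:wpo}
  Among the linear extensions of a well partial order $Y$, all of which
  are well orders, there is one of greatest order type, denoted $o(Y)$.
  For ordinals $\alpha$ and $\beta$, the product order satisfies
  $o(\alpha\times\beta)=\alpha\otimes\beta$.
\end{fct}

If $Y'\subsetneq Y$ is downward closed then $o(Y')<o(Y)$, since any
linear extension of $Y'$ is a proper initial segment of one of $Y$.
Recall also that for $\alpha_1\geq\cdots\geq\alpha_k$:
\[
  \omega\otimes(\omega^{\alpha_1}+\cdots+\omega^{\alpha_k})
  =\omega^{\alpha_1+1}+\cdots+\omega^{\alpha_k+1}.
\]

\begin{thm}
  \label{thm:young}
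  Assume that the relation $d(x,y)\leq\eps$ is transitive, as happens
  when $\eps=0$ or $d$ is an ultrametric.
  If $\SU_\eps(a/A)$ is an ordinal, then
  \[
    \SU^\fP_\eps(a/A)\leq\omega\otimes\SU_\eps(a/A).
  \]
\end{thm}
\begin{proof}
  Write $\hat a$ for the class of $a$, a hyperimaginary.
  By extension, $a\ind^\eps_C D$ if and only if $\hat a\ind_C D$.
  Hence $\beta=\SU_\eps(a/A)$ is the usual rank $\SU(\hat a/A)$.
  Given $(a_iA_i\colon i<\omega)\vDash\mcl(aA)$, define
  \[
    s_n=\SU(\hat a_n/\hat a_{<n}A_{<\omega}),
    \qquad
    Y=\{(n,\gamma)\colon\gamma<s_n\}.
  \]
  Clearly $s_0\leq\beta$.
  Omitting $\hat a_0A_0$ from the base and shifting the indices shows
  that $s_{n+1}\leq s_n$.
  Thus $Y$ is a downward closed subset of $\omega\times\beta$, and
  $o(Y)\leq\omega\otimes\beta$.

  We prove by induction on $o(Y)$, for all $A$ and all choices of the
  sequence, that $\SU^\fP_\eps(a/A)\leq o(Y)$.
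  Let $B\supseteq A$ satisfy $a\nind^{\fP,\eps}_A B$.
  Expand the sequence to $(a_iB_i)\vDash\mcl(aB)$, and define $s'_n$
  and $Y'$ from it in the same way.
  Then $s'_n\leq s_n$ for all $n$.
  By Fact~\ref{fct:mcl}(iii) we have
  $\hat a_{<\omega}\nind_{A_{<\omega}}B_{<\omega}$.
  So for some $n$ we have
  $\hat a_n\nind_{\hat a_{<n}A_{<\omega}}B_{<\omega}$, that is,
  $s'_n<s_n$.
  Hence $Y'\subsetneq Y$, and by induction
  $\SU^\fP_\eps(a/B)\leq o(Y')<o(Y)$.
\end{proof}

To see that these bounds are attained we use well-ordered chains of
algebraically closed fields.
Their theories are studied by d'Elb\'ee, Kaplan and Neuhauser
\cite[Section~6]{dEKN}; we include the arguments we need.

\begin{prp}
  \label{prp:sharp}
  For every ordinal $\beta$ there are a superstable first order theory
  $T$ and a finite tuple $a$ in a lovely pair of $T$ such that
  $\SU(a)=\beta$ and $\SU^\fP(a)=\omega\otimes\beta$.
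  For finite $\beta$ one can take $T=\mathrm{ACF}_0$.
\end{prp}
\begin{proof}
  We may assume $\beta=\omega^{\alpha_1}+\cdots+\omega^{\alpha_k}$,
  with $\alpha=\alpha_1\geq\cdots\geq\alpha_k$.
  Take a chain $(K_\gamma\colon\gamma\leq\alpha)$ of algebraically
  closed fields of characteristic zero, each of infinite transcendence
  degree over the field generated by the preceding ones.
  Let $T$ be the theory of $K_\alpha$ with predicates for the smaller
  fields, and work in a large saturated model.

  \smallskip\noindent
  \emph{Types in $T$.}
  Call a small algebraically closed subfield $C$ \emph{closed} if it is
  algebraically independent from each $K_\gamma$ over $C\cap K_\gamma$.
  Elementary substructures are closed.
  Call $c\in K_\gamma$ \emph{$\gamma$-generic} over $C$ if it is
  transcendental over the field generated by $C$ and the $K_{\gamma'}$
  for $\gamma'<\gamma$.
  Such elements exist by saturation.
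  If $C$ is closed and $c$ is $\gamma$-generic over it, then
  $C(c)^{\mathrm{alg}}$ is closed.
  Its intersection with $K_{\gamma'}$ is $C\cap K_{\gamma'}$ for
  $\gamma'<\gamma$, and $(C\cap K_{\gamma'})(c)^{\mathrm{alg}}$ for
  $\gamma'\geq\gamma$.

  An element of $K_\gamma$ which is not $\gamma$-generic is algebraic
  over $C$, or over $C$ and a finite tuple from one $K_{\gamma'}$ with
  $\gamma'<\gamma$.
  By induction on $\gamma$, every element therefore lies in a field
  obtained from $C$ by finitely many generic extensions as above.
  It follows that the isomorphisms between closed fields which respect
  the predicates form a back-and-forth system.
  Hence there are at most $|C|+|\alpha|$ types over $C$, and $T$ is
  stable.
  Moreover, the $\gamma$-generic elements over $C$ all have the same
  type.
  These types define a global $\varnothing$-invariant type $g_\gamma$,
  which is preserved by the invertible affine maps of $K_\gamma$.

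  \smallskip\noindent
  \emph{Ranks in $T$.}
  We show by induction that $\SU(g_\gamma)=\omega^\gamma$, and that
  this is the largest rank of an element of $K_\gamma$.
  By the induction hypothesis and Lascar's inequalities, a non-generic
  element of $K_\gamma$ has rank less than $\omega^\gamma$ over a
  closed field.
  Thus $\SU(g_\gamma)\leq\omega^\gamma$.
  If $c\in K_\gamma$ and $e\vDash g_\gamma\rest_c$, then
  \[
    \SU(g_\gamma)=\SU(e+c)\geq\SU(e+c/e)=\SU(c).
  \]
  For $\gamma'<\gamma$ and $n<\omega$, linear combinations give a
  definable injection $K_{\gamma'}^n\to K_\gamma$.
  Hence $\SU(g_\gamma)\geq\omega^{\gamma'}\cdot n$, and equality
  $\SU(g_\gamma)=\omega^\gamma$ follows; for $\gamma=0$ it is enough
  that $g_0$ is not algebraic.
  In particular $T$ is superstable.

  \smallskip\noindent
  \emph{Ranks in $T^\fP$.}
  All realisations of $g_\gamma\rest_P$ in $M$ have the same Morley
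  class, and so the same type in $T^\fP$.
  Let $b_1,\ldots,b_n\in M$ be independent realisations of
  $g_\gamma\rest_P$, and let $e_1,\ldots,e_n\in P$ be independent
  realisations of $g_\gamma\rest_\varnothing$.
  Then $c=\sum_i b_ie_i$ realises $g_\gamma\rest_P$.
  As the $b_i$ are linearly independent over $P$, the tuple $e$ is
  definable from $bc$ in the pair.
  Also $b\ind^\fP e$, by Lemma~\ref{lem:criterion}.
  Since the two notions of independence agree on $P$, we obtain
  \[
    \SU^\fP(c)\geq\SU^\fP(c/b)\geq\SU^\fP(e/b)=\SU^\fP(e)
    \geq\SU(e)=\omega^\gamma\cdot n.
  \]
  As $n$ is arbitrary, $\SU^\fP(c)\geq\omega^{\gamma+1}$, with equality
  by Theorem~\ref{thm:young}.

  Finally, choose $a=(a_1,\ldots,a_k)$ in $M$ with
  $a_i\vDash g_{\alpha_i}\rest_{Pa_{<i}}$.
  The $a_i$ are independent in $T$, and in $T^\fP$ by
  Lemma~\ref{lem:criterion}.
  In both theories the rank of $a$ is therefore the natural sum of the
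  ranks of the $a_i$, which gives $\beta$ and $\omega\otimes\beta$
  respectively.
  When $\beta$ is finite, $\alpha=0$ and $T=\mathrm{ACF}_0$.
\end{proof}

For the discrete metric, $\SU_\eps=\SU$ whenever $\eps<1$.
So neither Theorem~\ref{thm:young} nor the second bound of
Corollary~\ref{cor:finite} can be lowered, for any value of the rank.
These two bounds agree on finite ranks, and it is natural to ask for a
common generalisation.

\begin{qst}
  \label{qst:rank}
  Does $\SU^\fP_\eps(a/A)\leq\omega\otimes\SU_\eta(a/A)$ hold for all
  $0<\eta<\eps$ in every supersimple Hausdorff cat?
\end{qst}

\end{document}
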